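# Quadratic Gorenstein rings and the Koszul property: a short proof over every field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mastroeni, Schenck and Stillman proved that a quadratic Gorenstein ring of codimension $c$ and regularity $r=c-1$ is defined by five Pfaffians and a regular sequence of quadrics, and is therefore Koszul. They also constructed non-Koszul examples for $r\ge4$ and $c\ge r+2$, using a computer calculation in characteristic zero when $c=r+2$. We give short proofs of both results over every field. The structure theorem comes from one identity between two colon ideals. The examples come from one family of binomial ideals, verified by hand.

## 1. Introduction

Let $k$ be any field and $S$ a standard graded polynomial ring over $k$. A ring $R=S/I$ is *quadratic* if $I$ is generated by quadrics. It is *Koszul* if $k$ has a linear free resolution over $R$. Write $c=\operatorname{ht}I$ and $r=\operatorname{reg}R$. For a $5\times5$ alternating matrix $M$, let $\operatorname{Pf}(M)$ be the ideal of its $4\times4$ Pfaffians.

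**Theorem A.** *Let $R=S/I$ be a quadratic Gorenstein ring with $c=r+1$. Then*
$$I=\operatorname{Pf}(M)+(p_1,\dots,p_{c-3}),$$
*where $M$ is a $5\times5$ alternating matrix of linear forms, $\operatorname{ht}\operatorname{Pf}(M)=3$, and the $p_i$ are quadrics forming a regular sequence modulo $\operatorname{Pf}(M)$. Moreover, $R$ is Koszul.*

**Theorem B.** *For all $r\ge4$ and $c\ge r+2$ there is an Artinian quadratic Gorenstein $k$-algebra of codimension $c$ and regularity $r$ that is not Koszul. For $r=4$ it has Hilbert function $(1,c,2c,c,1)$.*

### Previous results

Conca, Rossi and Valla [CRV] proved that quadratic Gorenstein rings are Koszul when $r=2$ or $(c,r)=(4,3)$. Migliore and Nagel [MN] determined the $h$-vector when $c=r+1$. After computer experiments over finite fields, they asked whether $(1,6,12,6,1)$ occurs in characteristic zero. Matsuda [Mat] found a non-Koszul example with $h$-vector $(1,7,14,7,1)$.

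Theorems A and B are due to Mastroeni, Schenck and Stillman [MSS], with two restrictions on the field.

* They prove the Pfaffian description for infinite $k$, and ask about finite fields [MSS, Question 3.4]. Their proof starts from the $h$-vector theorem of [MN]. It uses a numerical characterization of Koszul almost complete intersections, which rests on the classification in [Mas] and a bound from [BHI]. It also needs a duality argument on Betti numbers and two inductions on syzygies.
* They prove Theorem B for $c\ge r+3$ over every field, using a cyclic family of quartics. For $c=r+2$ they use a separate example over $\mathbb Q$, whose ideal and Betti table are computed by machine. They leave this case open in positive characteristic [MSS, Remark 4.4].

These are the simplest earlier proofs that I know. The ideals in Theorem A are licci, and Koszul licci ideals were recently classified by Mantero, Mastroeni and McCullough [MMM]; see the account in [HPU]. I have not had access to the full text of [MMM], so I cannot compare with its arguments, and I claim no priority for the finite-field case of Theorem A.

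### What is new

1. The proof of Theorem A writes down the generators of $I$ directly. It does not use the $h$-vector theorem, the theory of Koszul almost complete intersections, any count of syzygies, or induction.
2. The proof of Theorem B replaces both constructions of [MSS] by a single different family. It needs no computer and no case distinction. The Koszul property is ruled out by one identity among three of the quadrics, and this identity is the same for all $c$ and $r$.
3. Both restrictions on the field are removed. In particular, the case $c=r+2\ge6$ is settled in every characteristic.

Several ideas are borrowed. The double link and the degree comparison in Step 3 of Section 3 appear in the proof of [MN, Theorem 3.1]. Comparing the two ends of a double link is standard [PS], and is used similarly in [HPU, §5]. The formula in Step 4 is a basic case of the Kustin–Miller construction [KM], and a matrix of the same shape appears in [MSS]. The use of inverse systems and of fact (F4) below follows [MSS]. The way we adjoin variables in Section 4 was suggested by the cohomological blow-ups of [IMMSW].

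## 2. Standard facts

Besides Macaulay duality, recalled in Section 4, we use four general facts.

**(F1)** Let $L\subseteq J$ be proper homogeneous ideals of $S$. Suppose that $L$ is generated by a regular sequence of $c$ forms whose degrees sum to $d$. Then
$$\big((L:J)/L\big)(d)\cong\operatorname{Ext}^c_S(S/J,S).$$
If $S/J$ is Gorenstein of codimension $c$ and regularity $r$, the right side is $(S/J)(c+r)$. See [BH, Lemma 1.2.4 and §3.6].

**(F2)** Let $L=(f_1,\dots,f_c)\subseteq K=(g_1,\dots,g_c)$ be generated by homogeneous regular sequences, with $f_i=\sum_j a_{ij}g_j$. Then $L:K=L+(\det(a_{ij}))$. See [BH, §2.3].

**(F3)** The Koszul property is unaffected by field extension. It is preserved by adjoining variables and by factoring out a regular sequence of forms of degree at most two. The ring $G$ defined by the Pfaffians of a generic $5\times5$ alternating matrix is the coordinate ring of the Grassmannian $\operatorname{Gr}(2,5)$. It is Cohen–Macaulay of dimension $7$, and it is Koszul because the Plücker quadrics form a Gröbner basis. See [BF], [CDR] and [BH, Chapter 7].

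**(F4)** If $S/I$ is Koszul and $f_1,\dots,f_g$ are quadrics minimally generating $I$, then their syzygy module is generated by linear syzygies and the Koszul syzygies $f_ie_j-f_je_i$. See [Mas, Proposition 2.8].

The passage to finite fields at the end of Section 3 also uses the Buchsbaum–Eisenbud theorem.

## 3. Proof of Theorem A

Assume first that $k$ is infinite. Then a space of quadrics that generates an ideal of height at least $h$ in a polynomial ring contains a regular sequence of length $h$.

### Step 1. The first link

Let $L\subseteq I$ be generated by a regular sequence of $c$ quadrics. Since $c+r=2c-1$, fact (F1) gives $(L:I)/L\cong R(-1)$. So there is a nonzero linear form $z$ with
$$L:I=L+(z),\qquad L:z=I.$$

We have $\dim_k I_2\ge c+2$. This is a case of Kunz's theorem [Ku], but here it has a direct proof. Otherwise $I=L+(f)$ for some $f\in S_2$, and then $L:f=L+(z)$. Writing $H_J$ for the Hilbert series of $S/J$, we get
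$$H_L=H_{L+(z)}+tH_I,\qquad H_L=H_I+t^2H_{L+(z)}.$$
Hence $(1+t)H_L=(1+t+t^2)H_I$. Comparing multiplicities gives $2^{c+1}=3\,e(R)$, which is impossible.

### Step 2. The key identity

The image of $L$ in $S/(z)$ has height at least $c-1$. So we may write $L=(q_1,\dots,q_{c-1},q)$, with quadrics chosen so that $q_1,\dots,q_{c-1},z$ is a regular sequence. Put
$$B=S/(q_1,\dots,q_{c-1}),\qquad L'=(q_1,\dots,q_{c-1},z),\qquad K=L':q.$$
Both $z$ and $q$ are nonzerodivisors on $B$. Since $IB=qB:z$ and $KB=zB:q$, we have
$$z\cdot IB\;=\;zB\cap qB\;=\;q\cdot KB. \tag{1}$$
Thus multiplication by $q/z$ is an isomorphism of $B$-modules $KB\to IB$ that raises degrees by one.

The ideal $IB$ is zero in degree $1$, and by Step 1 it has dimension at least $3$ in degree $2$. Therefore $K$ is proper and contains three independent linear forms $\ell_1,\ell_2,\ell_3$. As $z\in K$, we may take $\ell_3=z$.

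### Step 3. The ideal $K$ is a complete intersection

The ideal $L'$ is unmixed, so the proper colon ideal $K$ has height $c$. In particular $c\ge3$. The ideal $L'+(\ell_1,\ell_2)$ lies between $L'$ and $K$, so it also has height $c$. After a change of basis in the span of $q_1,\dots,q_{c-1}$, we may therefore assume that
$$L''=(\ell_1,\ell_2,\ell_3,q_3,\dots,q_{c-1})\subseteq K$$
is a complete intersection of height $c$.

The degree sums of $L'$ and $L''$ are $2c-1$ and $2c-3$. Applying (F1) to each gives
$$(L':K)/L'\;\cong\;\big((L'':K)/L''\big)(-2).$$
Now $q\in L':K$, and $q\notin L'$ because $K$ is proper. So the left side is nonzero in degree $2$. Hence $1\in L'':K$, that is, $K=L''$.

### Step 4. The generators of $I$

We have $q_1,q_2\in K=L''$. After subtracting scalar combinations of $q_3,\dots,q_{c-1}$ from them, we may write
$$q_1=\alpha\cdot\ell,\qquad q_2=\beta\cdot\ell,$$
where $\ell=(\ell_1,\ell_2,\ell_3)$ and $\alpha,\beta$ are triples of linear forms. Let $\delta=\alpha\times\beta$ be the cross product. The identity $\ell\times\delta=q_2\alpha-q_1\beta$ shows that $\ell_i\delta_j=\ell_j\delta_i$ in $B$.

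The matrix expressing $q_1,q_2,\ell_3,q_3,\dots,q_{c-1}$ in the generators of $K$ has determinant $\alpha_1\beta_2-\alpha_2\beta_1=\delta_3$. By (F2), $q\in L'+(\delta_3)$. Since $q\notin L'$, we may rescale $q$ so that $q=\delta_3+m\ell_3$ in $B$ for some linear form $m$. Then, in $B$,
$$q\,\ell_i=z\,(\delta_i+m\ell_i)\qquad(i=1,2,3).$$
The $\ell_i$ generate $KB$, so by (1) the quadrics $\delta_i+m\ell_i$ generate $IB$. Therefore
$$I=(\alpha\cdot\ell,\ \beta\cdot\ell,\ \delta_1+m\ell_1,\ \delta_2+m\ell_2,\ \delta_3+m\ell_3)+(q_3,\dots,q_{c-1}).$$
Up to sign, the first five generators are the Pfaffians of
$$M=\begin{pmatrix}
0&\ell_3&-\ell_2&\alpha_1&\beta_1\\
-\ell_3&0&\ell_1&\alpha_2&\beta_2\\
\ell_2&-\ell_1&0&\alpha_3&\beta_3\\
-\alpha_1&-\alpha_2&-\alpha_3&0&-m\\
-\beta_1&-\beta_2&-\beta_3&m&0
\end{pmatrix}.$$
Put $p_i=q_{i+2}$ for $1\le i\le c-3$.

### Step 5. Conclusion

The ring $R$ is the quotient of $G\otimes_kS$ by the ten linear forms that identify the generic matrix with $M$, followed by $p_1,\dots,p_{c-3}$. These $c+7$ forms lower the dimension from $\dim S+7$ to $\dim S-c$. Since $G\otimes_kS$ is Cohen–Macaulay, they form a regular sequence.

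Hence $\operatorname{ht}\operatorname{Pf}(M)=3$, the $p_i$ form a regular sequence modulo $\operatorname{Pf}(M)$, and $R$ is Koszul by (F3). By field extension, $R$ is also Koszul when $k$ is finite. This proves Theorem A in the form given in [MSS].

### The Pfaffian description over a finite field

We use the graded Buchsbaum–Eisenbud theorem [BE] in the following form. A Gorenstein ideal of height three minimally generated by five quadrics is $\operatorname{Pf}(M)$ for a $5\times5$ alternating matrix $M$ of linear forms. Conversely, if $M$ is such a matrix and $\operatorname{ht}\operatorname{Pf}(M)=3$, then the five Pfaffians minimally generate a Gorenstein ideal, and the columns of $M$ minimally generate their syzygies.

Let $V\subseteq I_2$ be the smallest subspace such that $S_1\otimes V$ contains the kernel of $S_1\otimes I_2\to S_3$. The formation of $V$ commutes with field extension.

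Over $\bar k$, write $I$ as above. No linear syzygy involves a $p_i$, because the $p_i$ form a regular sequence modulo $\operatorname{Pf}(M)$ and $I$ contains no nonzero linear form. So the columns of $M$ are a basis of the linear syzygies. As $M$ is alternating, its rows are also independent over $\bar k$. Hence $V\otimes\bar k$ is the whole span of the five Pfaffians.

It follows that, over $k$, the ideal $(V)$ is Gorenstein of height three and minimally generated by five quadrics. It is therefore the Pfaffian ideal of a matrix of linear forms over $k$. Since $\operatorname{ht}I=c$, a basis of a complement of $V$ in $I_2$ is a regular sequence of length $c-3$ modulo $(V)$. ∎

## 4. Proof of Theorem B

First let $r=4$ and $c=6+n$ with $n\ge0$. Let $S=k[u,v,w,x,y,z,t_1,\dots,t_n]$, and define $R=S/I$ by the relations
$$
\begin{gathered}
u^2=y^2=xz,\qquad x^2=v^2=uw,\qquad uv=xy,\qquad vw=w^2=yz=z^2=0,\\
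t_i^2=wz,\qquad t_iv=t_iw=t_iy=t_iz=0,\qquad t_it_j=0\quad(i\ne j).
\end{gathered}\tag{2}
$$
These relations are symmetric under $(u,v,w)\leftrightarrow(x,y,z)$.

### Step 1. A Gorenstein quotient of $R$

Let $S$ act on a copy of itself by contraction: for monomials, $m\circ m'=m'/m$ if $m$ divides $m'$, and $m\circ m'=0$ otherwise. By Macaulay duality [Eis, §21.2], a nonzero quartic $F$ defines an Artinian Gorenstein algebra $A=S/\operatorname{Ann}(F)$ of socle degree, and hence regularity, four. It satisfies $\dim A_i=\dim(S_i\circ F)=\dim A_{4-i}$. Take
$$F=(u^2+y^2+xz)(x^2+v^2+uw)+ux\Big(vy+\sum_i t_i^2\Big).$$
The nonzero contractions of $F$ by quadratic monomials are as follows.

| $m$ | $m\circ F$ |
|---|---|
| $u^2,\ y^2,\ xz$ | $x^2+v^2+uw$ |
| $x^2,\ v^2,\ uw$ | $u^2+y^2+xz$ |
| $uv,\ xy$ | $uv+xy$ |
| $wz,\ t_1^2,\dots,t_n^2$ | $ux$ |
| $vy$ | $ux+vy$ |
| $ux$ | $ux+vy+wz+\sum_i t_i^2$ |
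| $vz$ | $vx$ |
| $uy$ | $vx+wy$ |
| $wy$ | $uy$ |
| $vx$ | $uy+vz$ |
| $uz$ | $wx$ |
| $wx$ | $uz$ |
| $ut_i$ (one row for each $i$) | $xt_i$ |
| $xt_i$ (one row for each $i$) | $ut_i$ |

The relations (2) say exactly that monomials in the same row are equal and that unlisted quadratic monomials vanish. So $R$ surjects onto $A$.

There are $12+2n=2c$ rows. Their right entries are independent, since each contains a monomial absent from the earlier ones. Thus $\dim R_2=\dim A_2=2c$. The products of $u$ with the $c$ variables lie in different rows, so the variables are independent in $A$. Hence $A$ has Hilbert function $(1,c,2c,c,1)$.

### Step 2. The ring $R$ equals $A$

It suffices to show that $\dim R_3\le c$, $\dim R_4\le1$ and $R_5=0$. We compute in $R$. Let $U$ be the span of $u,v,w$ and $X$ the span of $x,y,z$. The first line of (2) gives
$$U^2=uU=xX=X^2 .$$
So every cubic in these six variables lies in $u^2U+x^2X$. We also have $t_i^2=wz$, and $t_i$ kills $v,w,y,z,u^2,x^2$ and every $t_j$ with $j\neq i$. Therefore
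$$R_3=u^2U+x^2X+\sum_i k\,uxt_i ,$$
which has dimension at most $6+n=c$.

Put $\sigma=u^2x^2$. The variables $y,z,t_i$ kill $u^2=xz$. The cubic $u^2x=x^2z=uwz$ is also killed by $u,v,w$, because $u^2z=vw=w^2=0$. So $u^2x$ is killed by every variable other than $x$. It follows that
$$R_1\cdot u^2U=u^2U^2+u^2xU=u^2x\,(X+U)=k\sigma .$$
By symmetry, $R_1\cdot x^2X=k\sigma$. The cubic $uxt_i$ is killed by every variable other than $t_i$, and $uxt_i^2=(uw)(xz)=\sigma$. Hence $R_4=k\sigma$.

Finally, $\sigma$ is a multiple of $u^2x$, so it is killed by every variable other than $x$. By symmetry it is killed by every variable other than $u$. Thus $R_5=0$.

So $R=A$ is a quadratic Gorenstein algebra with Hilbert function $(1,c,2c,c,1)$.

### Step 3. The ring $R$ is not Koszul

Put $q=u^2-y^2$. Let $J$ be generated by the monomials set to zero in (2) and the binomials
$$y^2-xz,\qquad x^2-v^2,\qquad v^2-uw,\qquad uv-xy,\qquad t_i^2-wz.$$
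Together with $q$, these minimally generate $I$. The identity
$$vx\,(u^2-y^2)=(ux+vy)(uv-xy)+uy\,(x^2-v^2) \tag{3}$$
shows that $vx\in J:q$.

Suppose that $R$ is Koszul. The elements of $J:q$ are the coefficients of $q$ in the syzygies of our generators. So, by (F4), $J:q$ is generated by $J$ and linear forms.

None of $u^2,ux,uy,vx$ occurs in a generator of $J$, and $uv$ and $xy$ occur only in $uv-xy$. Hence, in every cubic of $J$, the coefficient of $u^2x$ is zero, and the coefficients of $u^2v$ and $uxy$ sum to zero. Apply this to $\ell q=\ell u^2-\ell y^2$, where $\ell$ is a linear form in $J:q$. It shows that $\ell$ involves neither $x$ nor $v$.

Thus the monomial $vx$ occurs in no multiple of such an $\ell$ and in no quadric of $J$. So $vx\notin J:q$, contradicting (3).

### Step 4. Higher regularity

Given $r\ge4$ and $c\ge r+2$, take $n=c-r-2$ and form
$$R[s_1,\dots,s_{r-4}]/(s_1^2,\dots,s_{r-4}^2).$$
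This is a tensor product of Artinian quadratic Gorenstein algebras, so it is again one. It has codimension $c$ and regularity $r$. Step 3 applies unchanged when the $s_j^2$ are added to the generators of $J$, so it is not Koszul. ∎
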